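\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*),font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Question}[Lemma]{Question}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}

\title[Hyponormal and subnormal composition operators]{Hyponormal and subnormal composition operators whose symbols are neither inner nor linear fractional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a subnormal composition operator on $H^2$ need not have an inner or linear fractional symbol, and that a hyponormal composition operator need not be subnormal. More precisely, we characterize subnormality for the symbols whose Koenigs function is starlike and meromorphic on the closed disk, and three new families appear. For every $N\geq1$, we also construct a composition operator whose $n$-th power is hyponormal exactly when $n\leq N$, and another one whose adjoint has this property.
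\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the composition operators $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2$ of the unit disk $\D$, where $\varphi$ is an analytic self-map of $\D$. A Hilbert space operator $T$ is \emph{subnormal} if it is the restriction of a normal operator to an invariant subspace, and \emph{hyponormal} if $\|T^*f\|\leq\|Tf\|$ for every $f$. The first property implies the second. Deciding which composition operators have these properties is a classical problem; see \cite[Chapter 8]{CM}.

H.J. Schwartz \cite{Sc} proved that $C_\varphi$ is normal only when $\varphi(z)=cz$, and E. Nordgren \cite{No} showed that it is an isometry when $\varphi$ is inner and $\varphi(0)=0$. The systematic study of subnormality grew out of the theorem of T. Kriete and D. Trutt on the Ces\`aro operator \cite{KT}, which C. Cowen \cite{Co84} related to a semigroup of composition operators. In \cite{CK}, C. Cowen and T. Kriete observed that $\varphi(0)=0$ whenever $C_\varphi$ is hyponormal. They also proved, under a regularity assumption, that $C_\varphi^*$ can be subnormal only for linear fractional $\varphi$. In \cite{Co88}, C. Cowen settled the linear fractional case for $C_\varphi$ itself: hyponormality and subnormality are then equivalent, and apart from the maps $cz$ they hold, up to conjugation by a rotation, exactly for
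\begin{equation}\label{eq:cowen}
\varphi(z)=\frac{\lambda z}{1-(1-\lambda)z},\qquad 0<\lambda<1 .
\end{equation}
See also \cite{Zo} for weighted Hardy spaces. To our knowledge, no other hyponormal composition operator on $H^2$ has been found since. This leaves two basic questions. \emph{Must the symbol of a subnormal composition operator be inner or linear fractional? Must a hyponormal composition operator be subnormal?} The first is the analogue of Halmos's problem on subnormal Toeplitz operators, solved by C. Cowen and J. Long \cite{CL}.\\

We answer both questions in the negative. For the first one, consider $\varphi=\sigma^{-1}(\lambda\sigma)$, where $0<\lambda<1$ and $\sigma$ is a starlike function which is meromorphic in a neighborhood of $\overline\D$. We prove (Theorem~\ref{thm:sub}) that $C_\varphi$ is subnormal if and only if, up to a rotation of the variable and a constant factor, $\sigma$ is one of
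\[
z,\qquad \frac{2z}{1-z}+tz\quad(0\leq t\leq1),\qquad \frac{z}{(1-z)^2},\qquad \frac{z}{1+z^2}.
\]
The value $t=0$ gives \eqref{eq:cowen}. The values $t>0$ and the last two functions give symbols which are neither inner nor linear fractional.

For the second question, we find an open set of perturbations of \eqref{eq:cowen}, in an infinite-dimensional space, for which $C_\varphi$ is hyponormal (Theorem~\ref{thm:suff}). For each $N\geq 1$, we then obtain a rational symbol of degree two such that $C_\varphi^n$ is hyponormal if and only if $n\leq N$ (Corollary~\ref{cor:main}). The same results hold for adjoints. In particular, the Cowen--Kriete theorem fails if ``subnormal'' is weakened to ``hyponormal''. We do not obtain a description of all the hyponormal or subnormal composition operators.\\

Our method is related to an idea of R. Alhajj and E. Fricain \cite{AF}. They divide by a polynomial vanishing at distinguished boundary points, and thereby turn a composition operator on a de Branges--Rovnyak space $\HH(b)$ into a weighted composition operator on $H^2$. For $b(z)=(1+z)/2$, we have $\HH(b)=(z-1)H^2\oplus\C$. This is the local Dirichlet space, on which composition operators were first studied by D. Sarason and J.N. Silva \cite{SS}. We go in the opposite direction, and view $C_\varphi:H^2\to H^2$ as a weighted composition operator on $(z-1)H^2$. The advantage is that composition operators on this subspace have an exactly known norm, by a theorem of S. Elliott and M. Jury \cite{EJ}. This yields hyponormality. The subnormal family with parameter $t$ is obtained by computing the norms of $H^2$ and of $(z-1)H^2$ simultaneously.

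Section~\ref{sec2} collects the background and two technical lemmas. Section~\ref{sec3} gives necessary conditions and a sufficient condition for hyponormality, and answers the second question. Section~\ref{sec4} contains the characterization of subnormality.

\section{Preliminaries on subnormality and on the half-plane}\label{sec2}

\subsection{Hyponormal and subnormal operators}
Every power of a subnormal operator is subnormal, hence hyponormal. Let $T$ be hyponormal. Then $\Ran T\subset\Ran T^*$, by Douglas's lemma \cite{Do}. Moreover, $Tf=\lambda f$ implies $T^*f=\overline\lambda f$, and $\|Tf\|^2\leq\|f\|\,\|T^2f\|$ for every $f$.

A theorem of J. Agler \cite{Ag} (see also \cite{La}) says that a contraction $T$ is subnormal if and only if $\sum_{j=0}^k(-1)^j\binom kjT^{*j}T^j\geq0$ for every $k\geq 1$. Consequently, $T$ is subnormal as soon as, for every $f$ in a dense set, there is a positive measure $\rho_f$ on $[0,1]$ such that
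\begin{equation}\label{eq:moment}
\|T^nf\|^2=\int_0^1t^n\,d\rho_f(t),\qquad n\geq0 .
\end{equation}
In the other direction we will use the following fact. Positive definite kernels are allowed to be degenerate.

\begin{Lemma}\label{lem:atoms}
Let $T$ be a subnormal contraction, let $0<\lambda<1$, and let $\mathcal D$ be a set of vectors. Assume that, for all $f,g\in\mathcal D$,
\[
\langle T^nf,T^ng\rangle=K_0(f,g)+\lambda^nK_1(f,g)+\lambda^{2n}K_2(f,g)+O(\lambda^{3n}).
\]
Then $K_0$, $K_1$, $K_2$ and $\langle\cdot,\cdot\rangle-K_0-K_1-K_2$ are positive definite kernels on $\mathcal D$.
\end{Lemma}

\begin{proof}
Let $\widetilde T$ be a contractive normal extension of $T$, and let $E$ be the spectral measure of $\widetilde T^*\widetilde T$. Then $\langle T^nf,T^ng\rangle=\int t^n\,d\langle E(t)f,g\rangle$. A positive measure on $[0,1]$ whose moments $a_n$ are $O(\mu^n)$ is carried by $[0,\mu]$, and its mass at $\mu$ is $\lim\mu^{-n}a_n$. Apply this to $\langle E(\cdot)f,f\rangle$ with $\mu=1,\lambda,\lambda^2,\lambda^3$ in turn, removing each atom once it is found. We see that this measure is carried by $\{1,\lambda,\lambda^2\}\cup[0,\lambda^3]$, for every $f\in\mathcal D$. Comparing the expansions, we get $K_j(f,g)=\langle E(\{\lambda^j\})f,g\rangle$, and the last kernel is $\langle E([0,\lambda^3])f,g\rangle$.
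\end{proof}

\subsection{The link with weighted composition operators}\label{sub:link}
Put $\Pi_c=\{x\in\C:\Re x>c\}$, $\Pi=\Pi_0$ and $\omega(z)=(1+z)/(1-z)$. The space $H^2(\Pi)$ has the norm and the reproducing kernels
\[
\|F\|^2=\frac1{2\pi}\int_\R|F(i\tau)|^2\,d\tau,\qquad k_y(x)=\frac1{x+\overline y}.
\]
The Laplace transform is unitary from $L^2(0,\infty)$ onto $H^2(\Pi)$. For $c\geq0$, the translation $S_cF=F(\cdot+c)$ corresponds to multiplication by $e^{-ct}$, so it is self-adjoint. We write $M_v$ for multiplication by $v$. Under $\omega$, the normalized Lebesgue measure $m$ on $\T=\partial\D$ becomes $dP(\tau)=d\tau/(\pi(1+\tau^2))$.

To a self-map $\varphi$ of $\D$ we associate the self-map $\Phi=\omega\circ\varphi\circ\omega^{-1}$ of $\Pi$, and we denote their iterates by $\varphi_n$ and $\Phi_n$. The map $F\mapsto F\circ\omega$ identifies $H^2(\Pi)$ with $(z-1)H^2$. Thus $C_\Phi$ is the operator $C_\varphi$ acting on this subspace of $\HH((1+z)/2)$, which is modelled in \cite{AF} by the weight $(\varphi-1)/(z-1)$. By \cite{EJ}, if $\psi$ is analytic on $\Pi$ and $\ell>0$, then
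\begin{equation}\label{eq:EJ}
\Re\psi(x)\geq\ell\Re x\quad(x\in\Pi)\qquad\Longrightarrow\qquad\|C_\psi\|^2\leq 1/\ell\quad\text{on }H^2(\Pi).
\end{equation}

For $\epsilon\in\{-1,1\}$, let $U_\epsilon F=2^{-1/2}\big((x-\epsilon)F\big)\circ\omega$. Then $U_{-1}$ is unitary from $H^2(\Pi)$ onto $H^2$, and $U_1=zU_{-1}$ is unitary onto $zH^2$. When $\epsilon=1$, assume that $\Phi(1)=1$, that is, $\varphi(0)=0$. We have $C_\varphi U_\epsilon=U_\epsilon W$, where
\begin{equation}\label{eq:W}
WF=u\cdot(F\circ\Phi),\qquad u(x)=\frac{\Phi(x)-\epsilon}{x-\epsilon}.
\end{equation}
So $C_\varphi$ is unitarily equivalent to $W$ when $\epsilon=-1$, and to $1\oplus W$ when $\epsilon=1$.

\subsection{Two technical results}
For $r\geq0$, let $\G_r$ be the real Banach space of the analytic functions $g$ on $\Pi_{-r}$ for which there is a \emph{real} number $\gamma(g)$ such that
\[
\|g\|_r:=|\gamma(g)|+\sup_{x\in\Pi_{-r}}|x+r+1|^2\Big|g(x)-\frac{\gamma(g)}{x+r+1}\Big|<\infty .
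\]
Note that $|g(x)|\leq\|g\|_r/|x+r+1|$. In particular, if $g,h\in\G_r$, then $gh\in\G_r$, $\gamma(gh)=0$ and $\|gh\|_r\leq\|g\|_r\|h\|_r$.

\begin{Lemma}\label{lem:G}
\begin{enumerate}
\item Let $\psi:\Pi_{-r'}\to\Pi_{-r}$ be analytic, with $|\psi(x)-\ell x|\leq M$ for some $\ell>0$. If $g\in\G_r$, then $g\circ\psi\in\G_{r'}$, $\gamma(g\circ\psi)=\gamma(g)/\ell$ and $\|g\circ\psi\|_{r'}\leq C\|g\|_r$, where $C$ depends only on $r,r',\ell,M$.
\item If $h\in\G_0$, then $|\Re h(i\tau)|\leq\|h\|_0/(1+\tau^2)$ a.e., and
\[
\frac1{2\pi}\int_\R2\Re h(i\tau)\,d\tau=\gamma(h).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $X=x+r'+1$ and $Y=\psi(x)+r+1$. Then $|Y|\geq1$ and $Y-\ell X$ is bounded, so $|X|\leq C|Y|$. It remains to write
\[
g\circ\psi-\frac{\gamma(g)}{\ell X}=\Big(g\circ\psi-\frac{\gamma(g)}Y\Big)+\gamma(g)\frac{\ell X-Y}{\ell XY}.
\]
(b) The function $h-\gamma(h)/(x+1)$ belongs to $H^1(\Pi)$, so its integral over $i\R$ vanishes. Both claims now follow from $\Re(1+i\tau)^{-1}=(1+\tau^2)^{-1}$.
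\end{proof}

The next result compares weighted norms on two vertical lines. No pointwise inequality between the weights is required.

\begin{Lemma}\label{lem:compare}
For every $\delta>0$ there is $\kappa_\delta>0$ with the following property. Let $m_0,m_1$ be real measurable functions on $\R$ with $|m_j(\tau)|\leq A/(1+\tau^2)$, and put $\mu=\frac1{2\pi}\int_\R(m_1-m_0)\,d\tau$. If $A^2\leq\kappa_\delta\mu$, then, for every $F\in H^2(\Pi)$,
\[
\int_\R(1-m_1(\tau))|F(\delta+i\tau)|^2\,d\tau\leq\int_\R(1-m_0(\tau))|F(i\tau)|^2\,d\tau .
\]
\end{Lemma}

\begin{proof}
We may assume that $A>0$, so that $0<\mu\leq A$. Let $F$ be the Laplace transform of $f$, and let
\[
\mathcal E=\|F\|^2-\|S_\delta F\|^2=\int_0^\infty(1-e^{-2\delta t})|f(t)|^2\,dt .
\]
The Cauchy--Schwarz inequality gives
\[
|F(\delta+i\tau)-F(\delta)|^2\leq\mathcal E\int_0^\infty\frac{|e^{-i\tau t}-1|^2}{e^{2\delta t}-1}\,dt .
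\]
Since $\int|e^{-i\tau t}-1|^2dP(\tau)=2(1-e^{-t})$, the $P$-integral of the right-hand side is a finite multiple of $\mathcal E$. Moreover,
\[
\int_\R|F(i\tau)-F(\delta+i\tau)|^2\,dP(\tau)\leq2\|F-S_\delta F\|^2\leq2\mathcal E .
\]
Hence there is a constant $C_\delta$ such that $\int|G(i\tau)-F(\delta)|^2dP\leq D^2:=C_\delta\mathcal E$, both for $G=F$ and for $G=S_\delta F$. As $\frac1{2\pi}|m_j|\,d\tau\leq\frac A2\,dP$, it follows that
\[
\Big|\frac1{2\pi}\int_\R m_j(\tau)\big(|G(i\tau)|^2-|F(\delta)|^2\big)\,d\tau\Big|\leq A|F(\delta)|D+\frac A2D^2 .
\]
Therefore the difference between the two sides of the desired inequality, divided by $2\pi$, is at least
\[
\mathcal E+\mu|F(\delta)|^2-2A|F(\delta)|D-AD^2\geq\mathcal E-\Big(\frac{A^2}\mu+A\Big)D^2\geq\mathcal E-\frac{2A^2}{\mu}C_\delta\mathcal E .
\]
We can take $\kappa_\delta=1/(2C_\delta)$.
\end{proof}

\section{Necessary conditions and a sufficient condition for hyponormality}\label{sec3}

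\subsection{Two obstructions}
The range inclusion for hyponormal operators forces some analytic continuation.

\begin{Lemma}\label{lem:nec}
Let $\varphi$ be a nonconstant rational self-map of $\D$.
\begin{enumerate}
\item If $\varphi(0)=0$ and $C_\varphi$ is hyponormal, then $\Phi$ has no pole in $\Pi_{-\rho}$, where $\rho=\inf_\Pi\Re\Phi$.
\item If $C_\varphi^*$ is hyponormal, then there is a meromorphic function $R$ on $\Pi$ such that $R(\Phi(x))=x$ for $x\in\Pi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take $\epsilon=1$ in \eqref{eq:W}. For $G\in H^2(\Pi)$,
\[
(W^*G)(x)=\langle G,Wk_x\rangle=\frac1{2\pi}\int_\R\frac{G(i\tau)\overline{u(i\tau)}}{\overline{\Phi(i\tau)}+x}\,d\tau .
\]
For $x$ in a compact subset of $\Pi_{-\rho}$ we have $|\overline\Phi+x|\geq c|\Phi+1|$ with $c>0$, and $u/(\Phi+1)=Wk_1\in H^2(\Pi)$. So $W^*G$ extends analytically to $\Pi_{-\rho}$. Since $\Ran W\subset\Ran W^*$, the same is true of
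\[
Wk_y=\frac{\Phi-1}{(x-1)(\Phi+\overline y)},\qquad y\in\Pi .
\]
Near a pole, $\Phi$ takes a value $-\overline y$ with $y\in\Pi$, and this produces a pole of $Wk_y$. So $\Phi$ has no pole in $\Pi_{-\rho}$.

(b) Take $\epsilon=-1$, and choose $y\in\Pi$ with $\Phi(y)\neq1$. We have $W^*k_y=\overline{u(y)}k_{\Phi(y)}$ and $u(y)\neq0$. Since $\Ran W^*\subset\Ran W$, there is $F\in H^2(\Pi)$ with $WF=k_{\Phi(y)}$, that is,
\[
\frac{x+1}{x+\overline{\Phi(y)}}=(\Phi(x)+1)F(\Phi(x)).
\]
The left-hand side is a nonconstant M\"obius function of $x$, which we invert.
\end{proof}

\subsection{An open set of symbols}
\textbf{In the rest of this section, we fix $\alpha>0$ with $\alpha\neq1$}, and we put
\[
\epsilon=\operatorname{sign}(1-\alpha),\qquad\beta=|1-\alpha|,\qquad s=\min(\alpha,1/\alpha).
\]
Note that $\min(\beta,\beta/\alpha)=1-s$. We consider the maps
\begin{equation}\label{eq:Phi}
\Phi(x)=\epsilon+\alpha(x-\epsilon)(1-g(x))=\alpha x+\beta-\alpha(x-\epsilon)g(x),
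\end{equation}
for which the weight in \eqref{eq:W} is $u=\alpha(1-g)$. When $g=0$, the symbol $\varphi$ is \eqref{eq:cowen} with $\lambda=s$ if $\alpha<1$, and it is $sz+1-s$ if $\alpha>1$. We write
\[
T=C_\varphi\quad\text{if }\alpha<1,\qquad T=C_\varphi^*\quad\text{if }\alpha>1 .
\]

\begin{Theorem}\label{thm:suff}
Let $r>1-s$. There is $\kappa=\kappa(\alpha,r)>0$ such that, if $g\in\G_r$ and
\begin{equation}\label{eq:cone}
\|g\|_r^2\leq\kappa\,\gamma(g),
\end{equation}
then \eqref{eq:Phi} is a self-map of $\Pi$ and $T$ is hyponormal.
\end{Theorem}

\begin{proof}
Fix $c,d$ with $c<r$ and
\[
\beta<d<c<\beta/\alpha\quad\text{if }\alpha<1,\qquad\beta/\alpha<c<d<\beta\quad\text{if }\alpha>1 .
\]
Let $\theta=\min(|\beta-d|,|\beta-\alpha c|)$, so that $0<\theta<\beta$. Condition \eqref{eq:cone} implies that $\|g\|_r\leq\kappa$. Thus, for $\kappa$ small,
\begin{equation}\label{eq:near}
|\Phi(x)-\alpha x-\beta|<\theta,\qquad x\in\Pi_{-r}.
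\end{equation}
In particular, $\Phi(\Pi)\subset\Pi$. For $y\in\Pi_{\beta-\alpha r+\theta}$, Rouch\'e's theorem shows that the equation $\Phi(x)=y$ has exactly one solution $\Psi(y)$ in $\Pi_{-r}$. This solution is simple, so $\Psi$ is analytic, and
\begin{equation}\label{eq:inverse}
|\alpha\Psi(y)-y+\beta|<\theta .
\end{equation}
The domain of $\Psi$ contains $\Pi_d$ if $\alpha<1$, and it contains $\Pi$ if $\alpha>1$. For $x\in\Pi$, define
\[
v(x)=1-g(x-c),\qquad w(x)=1-g(\Psi(x+d)).
\]
By Lemma~\ref{lem:G}(a), the functions $1-v$ and $1-w$ have norm $O(\|g\|_r)$ in $\G_0$, with $\gamma(1-v)=\gamma(g)$ and $\gamma(1-w)=\alpha\gamma(g)$. By Lemma~\ref{lem:G}(b), the three functions
\[
1-|v|^2,\qquad2-2\Re v,\qquad1-|w|^2
\]
are bounded at $i\tau$ by $A/(1+\tau^2)$, with $A=O(\|g\|_r)$. Their integrals against $d\tau/2\pi$ are respectively $\gamma(g)$, $\gamma(g)$ and $\alpha\gamma(g)$, up to $O(\|g\|_r^2)$. The implied constants depend only on $\alpha,r,c,d$. In both cases below, we apply Lemma~\ref{lem:compare} with $\delta=|c-d|$ and
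\[
\mu=\beta\gamma(g)+O(\|g\|_r^2).
\]
By \eqref{eq:cone}, its hypothesis $A^2\leq\kappa_\delta\mu$ holds once $\kappa$ is small enough.

\emph{First case: $\alpha<1$.} Let $\psi_1(x)=\Phi(x-c)$. By \eqref{eq:near}, $\Re\psi_1(x)\geq\alpha\Re x$ on $\Pi$, and we have $W=\alpha S_cM_vC_{\psi_1}$. Taking adjoints and using \eqref{eq:EJ}, we get
\[
\|W^*F\|^2\leq\alpha\|M_v^*S_cF\|^2\leq\alpha\|vS_cF\|^2 .
\]
Next, let $\psi_2(x)=\Psi(x+d)$. By \eqref{eq:inverse}, $\Re\psi_2(x)\geq\alpha^{-1}\Re x$, and we have $C_{\psi_2}WF=\alpha wS_dF$. Hence \eqref{eq:EJ} gives
\[
\alpha\|wS_dF\|^2\leq\|WF\|^2 .
\]
Finally, apply Lemma~\ref{lem:compare} to $S_dF$, with $m_1=1-|v|^2$ and $m_0=1-|w|^2$. It gives $\|vS_cF\|\leq\|wS_dF\|$. Therefore $\|W^*F\|\leq\|WF\|$.

\emph{Second case: $\alpha>1$.} Let $\psi_3=\Phi-d$. Then $\Re\psi_3(x)\geq\alpha\Re x$ and $WF=\alpha C_{\psi_3}(wS_dF)$, so that
\[
\|WF\|^2\leq\alpha\|wS_dF\|^2 .
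\]
Next, let $\psi_4=\Psi+c$. Then $\Re\psi_4(x)\geq\alpha^{-1}\Re x$ and $WC_{\psi_4}=\alpha S_cM_v$. Take adjoints, and use \eqref{eq:EJ} and the inequality $\|M_v^*G\|^2\geq2\Re\langle M_v^*G,G\rangle-\|G\|^2$. We obtain
\[
\|W^*F\|^2\geq\alpha\|M_v^*S_cF\|^2\geq\frac\alpha{2\pi}\int_\R(2\Re v(i\tau)-1)|F(c+i\tau)|^2\,d\tau .
\]
Apply Lemma~\ref{lem:compare} to $S_cF$, with $m_1=1-|w|^2$ and $m_0=2-2\Re v$. It shows that the last expression is at least $\alpha\|wS_dF\|^2$. Therefore $\|WF\|\leq\|W^*F\|$.

In both cases, the conclusion follows from Subsection~\ref{sub:link}.
\end{proof}

\subsection{Hyponormal operators which are not subnormal}
For rational perturbations, the position of the poles determines how many powers of $T$ are hyponormal. Taking $N=1$ below also shows that the bound $1-s$ in Theorem~\ref{thm:suff} cannot be lowered.

\begin{Theorem}\label{thm:powers}
Let $h$ be a rational function with $h(x)=\gamma/x+O(x^{-2})$ at infinity, where $\gamma>0$. Let $-a$ be the largest real part of a pole of $h$, and assume that $a>0$. Define $\Phi$ by \eqref{eq:Phi} with $g=\eta h$, and let $N\geq1$. For all sufficiently small $\eta>0$, the following hold.
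\begin{enumerate}
\item If $a>1-s^N$, then $T^n$ is hyponormal for $1\leq n\leq N$.
\item If $a<1-s^N$, then $T^n$ is not hyponormal for any $n\geq N$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Choose $r$ with $1-s^N<r<\min(a,1)$. Then $h\in\G_r$ and $\beta-\alpha r>-r$. So, for small $\eta$, the map $\Phi$ sends $\Pi_{-r}$ into itself. For $j\leq N$, the functions $\Phi_j(x)-\alpha^jx$ are bounded there, uniformly in $\eta$. Since $\Phi_{j+1}-\epsilon=(\Phi_j-\epsilon)\,u\circ\Phi_j$, we have
\[
\Phi_n(x)=\epsilon+\alpha^n(x-\epsilon)(1-g_n(x)),\qquad1-g_n=\prod_{j=0}^{n-1}(1-\eta\,h\circ\Phi_j).
\]
Let $n\leq N$. By Lemma~\ref{lem:G}(a) and the remark on products before it, $g_n\in\G_r$, $\|g_n\|_r=O(\eta)$ and $\gamma(g_n)=\eta\gamma\sum_{j<n}\alpha^{-j}\geq\eta\gamma$. Thus $g_n$ satisfies \eqref{eq:cone} for small $\eta$. Since $r>1-s^n$, Theorem~\ref{thm:suff} applies with $\alpha^n$ in place of $\alpha$.

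(b) Let $\xi$ be a pole of $h$ with $\Re\xi=-a$. Since $0<a<1$, we have $\xi\neq\epsilon$, so $\xi$ is a pole of $\Phi$. As $\Phi(\infty)=\infty$, it is a pole of every $\Phi_n$.

Assume first that $\alpha<1$. For $n\geq N$ we have $\Phi_n(\Pi)\subset\Phi_N(\Pi)$, whence
\[
\inf_\Pi\Re\Phi_n\geq\inf_\Pi\Re\Phi_N\geq1-s^N-O(\eta)>a .
\]
By Lemma~\ref{lem:nec}(a), $T^n=C_{\varphi_n}$ is not hyponormal.

Assume now that $\alpha>1$. As $\eta\to0$, the map $\Phi_N$ tends to $\alpha^N(x+1)-1$, locally uniformly outside a finite set $Z$ disjoint from $\Pi$. The limit maps $\Pi_{s^N-1}$ onto $\Pi$, and $\xi\in\Pi_{s^N-1}$. Fix a compact set $K\subset\Pi_{s^N-1}\setminus Z$ made of a small circle $\Gamma$ centered at $\xi$ and a path from $\Gamma$ to $1$. For small $\eta$, we have $\Phi_N(K)\subset\Pi$.

Suppose that $T^n$ is hyponormal for some $n\geq N$. Lemma~\ref{lem:nec}(b) provides a meromorphic left inverse $R_n$ of $\Phi_n$ on $\Pi$. Put $R=\Phi_{n-N}\circ R_n$, a meromorphic function on $\Pi$. Then $R\circ\Phi_N$ is the identity on the open set $\Phi_{n-N}(\Pi)$. By the identity theorem, it is the identity on the component of $\Phi_N^{-1}(\Pi)$ containing $\Pi$, and this component contains $K$. For the same reason, $\Phi_N\circ R$ is the identity on $\Pi$. Since $\Phi_N(\xi)=\Phi_N(\infty)=\infty$, the function $R$ maps $\Pi$ into $\C\setminus\{\xi\}$. But $\Gamma$ is the image under $R$ of the closed curve $\Phi_N(\Gamma)$, which is null-homotopic in $\Pi$. So $\Gamma$ has winding number zero about $\xi$, which is absurd.
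\end{proof}

\begin{Corollary}\label{cor:main}
For every $N\geq1$, there are rational self-maps $\varphi$ and $\psi$ of $\D$, of degree two, such that, for $n\geq1$,
\[
C_\varphi^n\text{ is hyponormal}\iff n\leq N\iff(C_\psi^*)^n\text{ is hyponormal}.
\]
In particular, $C_\varphi$ and $C_\psi^*$ are hyponormal but not subnormal.
\end{Corollary}

\begin{proof}
Take $\alpha=1/2$ for $\varphi$ and $\alpha=2$ for $\psi$. Let $h(x)=1/(x+a)$, where $1-2^{-N}<a<1-2^{-N-1}$. Apply Theorem~\ref{thm:powers}(a) with $N$ and Theorem~\ref{thm:powers}(b) with $N+1$.
\end{proof}

\begin{Example}
For $N=1$, $a=3/5$ and $\delta=5\eta/2$, the two symbols are
\[
\varphi(z)=\frac{z\big(4+z-\delta(1-z)\big)}{(2-z)(4+z)-\delta z(1-z)},\qquad
\psi(z)=1-\frac{(1-z)(4+z)}{2\big(4+z-\delta(1-z)\big)} .
\]
For all small $\delta>0$, the operators $C_\varphi$ and $C_\psi^*$ are hyponormal and their squares are not.
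\end{Example}

\section{A characterization of subnormality}\label{sec4}

An analytic function $\sigma$ on $\D$ is \emph{starlike} if it is univalent, $\sigma(0)=0$, and $\sigma(\D)$ is star-shaped about $0$. Equivalently, $\sigma(0)=0\neq\sigma'(0)$ and $\Re(z\sigma'/\sigma)>0$ on $\D$; see \cite[Chapter 2]{Du}. \textbf{Throughout this section, $\sigma$ is starlike and meromorphic in a neighborhood of $\overline\D$, $0<\lambda<1$, and}
\[
\varphi=\sigma^{-1}(\lambda\sigma).
\]
Thus $\sigma$ is the Koenigs function of $\varphi$, $\varphi_n=\sigma^{-1}(\lambda^n\sigma)$, and $C_\varphi$ is a contraction. We call $\sigma(z)$ and $c\,\sigma(\zeta z)$ \emph{equivalent} if $c\neq0$ and $\zeta\in\T$. Equivalent functions give unitarily equivalent operators.

\begin{Theorem}\label{thm:sub}
The following assertions are equivalent:
\begin{enumerate}
\item[$(i)$] $C_\varphi$ is subnormal;
\item[$(ii)$] $\sigma$ is equivalent to $z$, to $z/(1-z)^2$, to $z/(1+z^2)$, or to
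\[
\sigma_t(z)=\frac{2z}{1-z}+tz\qquad\text{for some }0\leq t\leq1 .
\]
\end{enumerate}
\end{Theorem}

All the functions in $(ii)$ are starlike. This is classical for the first three. For $\sigma_t$, with $t\geq0$ and $x=\omega(z)$, we have
\begin{equation}\label{eq:star}
\sigma_t=\frac{(x-1)(x+1+t)}{x+1},\qquad
\frac{z\sigma_t'}{\sigma_t}=\frac{1-t}2+\frac x2+\frac{t(2+t)}{2(x+1+t)} .
\end{equation}
So $\sigma_t$ is starlike if $t\leq1$, and letting $x\to\infty$ along $i\R$ shows that it is not starlike if $t>1$.

We split the proof of the theorem according to the poles of $\sigma$ on $\T$.

\begin{Lemma}\label{lem:types}
Up to equivalence, one of the following holds:
\begin{enumerate}
\item $\sigma$ is bounded;
\item $\sigma(z)=z/(1-2\nu z+z^2)$ with $0\leq\nu\leq1$;
\item $\sigma=\omega+h$ with $h$ analytic on $\overline\D$, and $\sigma$ is injective on $\overline\D\setminus\{1\}$.
\end{enumerate}
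\end{Lemma}

\begin{proof}
By univalence, $\sigma$ has no zero on $\T$. Let $\zeta_1,\dots,\zeta_j$ be its poles on $\T$, repeated according to multiplicity. The function
\[
k(z)=\frac{z\sigma'(z)}{\sigma(z)}-\frac12\sum_{i=1}^j\frac{\zeta_i+z}{\zeta_i-z}
\]
is analytic on $\overline\D$, and $\Re k\geq0$ on $\T$, hence on $\D$. Since $k(0)=1-j/2$, we have $j\leq2$. If $j=0$, we get (a). If $j=2$, then $k=0$, so $\sigma=cz/((1-\overline{\zeta_1}z)(1-\overline{\zeta_2}z))$, and a rotation gives (b).

If $j=1$, we normalize so that $\sigma-\omega$ is analytic at $1$. On $(0,2\pi)$, the derivative of $\arg\sigma(e^{i\theta})$ is $\Re k(e^{i\theta})$. It is nonnegative, has finitely many zeros, and has integral $\pi$. Hence $\sigma$ is injective on $\T\setminus\{1\}$. Since the boundary values of a univalent function lie outside its range, we get (c).
\end{proof}

\subsection{The case when $\sigma$ is bounded}
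Assume that $C_\varphi$ is hyponormal. From $C_\varphi\sigma=\lambda\sigma$ we get $C_\varphi^*\sigma=\lambda\sigma$. Since $\sigma$ is bounded, $\|\varphi_n\|_\infty=O(\lambda^n)$. For $j\geq2$, it follows that
\[
\lambda^n\langle z^j,\sigma\rangle=\langle\varphi_n^j,\sigma\rangle=O(\lambda^{2n}),
\]
so $\langle z^j,\sigma\rangle=0$. Thus $\sigma$ is a multiple of $z$. Conversely, $C_{\lambda z}$ is normal.

\subsection{The case of slit domains}
Here $C_\varphi$ is a weighted shift in disguise, as the classical Joukowski substitution reveals.

\begin{Lemma}\label{lem:slit}
Let $\sigma(z)=z/(1-2\nu z+z^2)$ with $0\leq\nu\leq1$. If $\nu\in\{0,1\}$, then $C_\varphi$ is subnormal. Otherwise it is not hyponormal.
\end{Lemma}

\begin{proof}
It suffices to work on $zH^2$. For $f\in zH^2$, put
\[
\widetilde f(\cos\theta)=f(e^{i\theta})-f(e^{-i\theta}),\qquad0<\theta<\pi .
\]
Since $z^j$ is sent to $2i\sin j\theta$, the map $f\mapsto\widetilde f$ is unitary from $zH^2$ onto $L^2\big((-1,1),dy/(2\pi\sqrt{1-y^2})\big)$.

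Let $J(z)=(z+1/z)/2$ and $q=\lambda^n$. Since $1/\sigma=2(J-\nu)$, we have $J\circ\varphi_n=\nu+(J-\nu)/q$. In particular, $\varphi_n$ commutes with complex conjugation and preserves the upper half-disk. Let $y=\cos\theta$ and $y'=\nu+(y-\nu)/q$. If $|y'|\geq1$, then $\varphi_n(e^{i\theta})$ is real. If $|y'|<1$, then $\varphi_n(e^{i\theta})=e^{i\theta'}$ with $0<\theta'<\pi$ and $\cos\theta'=y'$. Therefore $\widetilde{f\circ\varphi_n}(y)$ equals $\widetilde f(y')$ if $|y'|<1$, and vanishes otherwise. This is clear for polynomials, and extends to $zH^2$ by density. A change of variable gives
\[
\|C_\varphi^nf\|^2=\frac1{2\pi}\int_{-1}^1|\widetilde f(y)|^2\,w(\lambda^n,y)\,dy,\qquad
w(q,y)=\frac q{\sqrt{1-(\nu+q(y-\nu))^2}} .
\]
For $\nu=0$ and for $\nu=1$, we have respectively
\[
w(q,y)=\frac q{\sqrt{1-q^2y^2}},\qquad w(q,y)=\frac{q^{1/2}}{\sqrt{2(1-y)}}\Big(1-\frac{q(1-y)}2\Big)^{-1/2}.
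\]
Both are series in positive powers of $q$ with nonnegative coefficients. Hence \eqref{eq:moment} holds, and $C_\varphi$ is subnormal.

Let now $0<\nu<1$, and suppose that $C_\varphi$ is hyponormal. Concentrate $\widetilde f$ near a point $y$ in the inequality $\|C_\varphi f\|^2\leq\|f\|\,\|C_\varphi^2f\|$. We get $w(\lambda,y)^2\leq w(1,y)w(\lambda^2,y)$. With $\ell(y)=-\log(1-y^2)$ and $y=\nu+d$, this reads
\[
0\leq\ell(\nu+d)-2\ell(\nu+\lambda d)+\ell(\nu+\lambda^2d)=\ell'(\nu)(1-\lambda)^2d+O(d^2).
\]
Since $\ell'(\nu)>0$, this fails for small $d<0$.
\end{proof}

\subsection{The case of one simple pole}
We now assume that $\sigma$ is as in Lemma~\ref{lem:types}(c). Fix $p_0>0$ such that $\Re\sigma\geq-p_0/2$ on $\D$, and define, for $p,p'>p_0$,
\[
f_p=\frac p{\sigma+p},\qquad K(p,p')=\langle f_p,f_{p'}\rangle .
\]
Then $|f_p|\leq2$, $f_p(0)=1$ and $C_\varphi f_p=f_{p/\lambda}$. Hence
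\begin{equation}\label{eq:dilate}
\langle C_\varphi^nf_p,C_\varphi^nf_{p'}\rangle=K(p/\lambda^n,p'/\lambda^n).
\end{equation}

The functions $f_p$ span a dense subspace of $H^2$, however large $p_0$ is chosen. Indeed, their closed span contains $1=\lim_{p\to\infty}f_p$. By differentiation in $p$, it contains all the powers of $f_p$. Since $f_p$ is continuous and injective on $\overline\D$, the polynomials in $f_p$ are dense in the disk algebra, by Mergelyan's theorem.

\begin{Lemma}\label{lem:family}
If $\sigma=\sigma_t$ with $0\leq t\leq1$, then $C_\varphi$ is subnormal.
\end{Lemma}

\begin{proof}
We regard the functions on $\T$ as functions of $\tau$, where $\omega(z)=i\tau$. By \eqref{eq:star},
\begin{equation}\label{eq:two}
|\sigma|^2=t(2+t)+(1+\tau^2),\qquad\sigma+\overline\sigma=-2(1-t)-\frac{4t}{1+\tau^2}.
\end{equation}
Since $1+\tau^2=4/|1-z|^2$, these identities tie the norm of $H^2$ to that of $(z-1)H^2$. We therefore introduce, along with $K$, the kernels
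\[
L(p,p')=\frac4{pp'}\Big\langle\frac{f_p}{z-1},\frac{f_{p'}}{z-1}\Big\rangle=\frac1\pi\int_\R\frac{d\tau}{(\sigma+p)(\overline\sigma+p')},\qquad X=\frac1{pp'},\qquad Y=\frac1{p+p'} .
\]
From $\sigma f_p=p(1-f_p)$ and $f_p(0)=1$, we get $\langle\sigma f_p,\sigma f_{p'}\rangle=pp'(K-1)$. By the first identity in \eqref{eq:two}, the same quantity equals $t(2+t)K+pp'L$. Thus
\begin{equation}\label{eq:rec1}
K=1+t(2+t)XK+L .
\end{equation}
Next, $1/(\sigma+p)-1/(x+1)$, as a function of $x=\omega(z)$, belongs to $H^1(\Pi)$. It follows that
\[
\frac1\pi\int_\R\Big(\frac1{\sigma+p}+\frac1{\overline\sigma+p'}\Big)d\tau=\frac1\pi\int_\R\frac{2\,d\tau}{1+\tau^2}=2 .
\]
Write $p+p'=(\sigma+p)+(\overline\sigma+p')-(\sigma+\overline\sigma)$ and use the second identity in \eqref{eq:two}. We obtain
\begin{equation}\label{eq:rec2}
(p+p')L=2+2(1-t)L+4tXK .
\end{equation}
Solving \eqref{eq:rec1} and \eqref{eq:rec2} gives, for large $p,p'$,
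\[
K=\frac{1+2V}{1-t(2+t)X-4tXV},\qquad\text{where}\quad V=\frac Y{1-2(1-t)Y}.
\]
Since $0\leq t\leq1$, this is a power series $\sum c_{jk}X^jY^k$ with $c_{jk}\geq0$. It converges for $p,p'>p_0$ if $p_0$ is large enough.

The kernels $X$ and $Y=\int_0^\infty e^{-py}e^{-p'y}dy$ are positive definite, and so is each product $X^jY^k$. By \eqref{eq:dilate},
\[
\langle C_\varphi^nf_p,C_\varphi^nf_{p'}\rangle=\sum_{j,k\geq0}c_{jk}\,\lambda^{(2j+k)n}X^jY^k .
\]
Hence \eqref{eq:moment} holds for every linear combination of the $f_p$, and $C_\varphi$ is subnormal.
\end{proof}

\begin{Lemma}\label{lem:rigid}
If $\sigma$ is as in Lemma~\ref{lem:types}(c) and $C_\varphi$ is subnormal, then $\sigma=\sigma_t$ for some $0\leq t\leq1$.
\end{Lemma}

\begin{proof}
We first show that, for fixed $p,p'$, the function $q\mapsto K(p/q,p'/q)$ extends analytically to a neighborhood of $q=0$. Let $\sigma^\sharp(z)=\overline{\sigma(1/\overline z)}$. Choose $\varrho<1$ so that the only singularity of $\sigma^\sharp$ in $\varrho\leq|z|\leq1$ is its simple pole at $1$. We have
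\[
K(p/q,p'/q)=\frac1{2\pi i}\int_\T\frac{pp'}{(q\sigma+p)(q\sigma^\sharp+p')}\,\frac{dz}z .
\]
The function $\chi=1/\sigma^\sharp$ has a simple zero at $1$. For small $q>0$, the only pole of the integrand in the annulus is the solution $z(q)$ of $\chi(z)=-q/p'$ near $1$. It is analytic in $q$, and $|z(q)|<1$ because $q\sigma+p'$ has no zero in $\overline\D$. The residue there is
\[
-\frac{qp}{p'\,z\,\chi'(z)\,\big(p-p'\sigma(z)\chi(z)\big)}\bigg|_{z=z(q)} .
\]
Since $\sigma\chi$ is analytic at $1$ with value $-1$, this is analytic at $q=0$. So is the integral over $|z|=\varrho$, and the claim follows.

We can thus write
\[
K(p/q,p'/q)=1+qK_1(p,p')+q^2K_2(p,p')+O(q^3).
\]
The kernel $K_j$ is homogeneous of degree $-j$, and we extend it to $(0,\infty)^2$ by homogeneity. By \eqref{eq:dilate} and Lemma~\ref{lem:atoms}, the kernels $K_2$ and $Q=K-1-K_1-K_2$ are positive definite. Since $Q(p,p)=O(p^{-3})$, the Cauchy--Schwarz inequality gives $Q(p,p')=O(p^{-3/2})$ as $p\to\infty$, for fixed $p'$. Put $A(y)=yK_1(y,1)$ and $B(y)=yK_2(y,1)$. Then
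\[
p\big(K(p,p')-1\big)=A(p/p')+\frac{B(p/p')}{p'}+O(p^{-1/2}).
\]
On the other hand, $\sigma\overline{f_{p'}}$ is bounded on $\T$, so by dominated convergence
\[
p\big(K(p,p')-1\big)=-\int_\T\sigma f_p\overline{f_{p'}}\,dm\longrightarrow-\int_\T\sigma\overline{f_{p'}}\,dm,\qquad p\to\infty .
\]
Using two values of $p'$, we see that $A$ and $B$ have limits $A_\infty$ and $B_\infty$ at infinity, and that
\begin{equation}\label{eq:pairing}
\int_\T\sigma\overline{f_p}\,dm=-A_\infty-\frac{B_\infty}p,\qquad p>p_0 .
\end{equation}
Moreover, $B(p/p')=pp'K_2(p,p')$, so the sequence $(B(2^n))_{n\in\mathbb Z}$ is positive definite. Its limit $B_\infty$ is the mass at $1$ of its Herglotz measure. Hence $B_\infty\geq0$.

On $\T$ we have $\omega=-\overline\omega$, and $\omega f_p\in H^\infty$, so $\int\omega\overline{f_p}\,dm=-1$. Define $t\in\C$ by $t\,\overline{\sigma'(0)}=B_\infty$. Since $f_p(0)=1$ and $f_p'(0)=-\sigma'(0)/p$, the identity \eqref{eq:pairing} says that $h-(1-A_\infty)-tz$ is orthogonal to every $f_p$. So this function vanishes. As $\sigma(0)=0$, we get
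\[
\sigma=\omega-1+tz=\frac{z(2+t-tz)}{1-z}.
\]
Then $\sigma'(0)=2+t$, and $B_\infty=2t+|t|^2\geq0$. Thus $t$ is real, and either $t\geq0$ or $t\leq-2$. In the second case $2+t-tz$ vanishes in $\D$, contrary to univalence. Hence $t\geq0$, and $t\leq1$ by \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The three cases of Lemma~\ref{lem:types} are covered respectively by the subsection on bounded $\sigma$, by Lemma~\ref{lem:slit}, and by Lemmas~\ref{lem:family} and~\ref{lem:rigid}.
\end{proof}

\begin{Corollary}
There are subnormal composition operators on $H^2$ whose symbols are neither inner nor linear fractional.
\end{Corollary}

\begin{proof}
Take for $\sigma$ any function of degree two in Theorem~\ref{thm:sub}$(ii)$. The map $\varphi$ is univalent and is not a rotation, so it is not inner. A linear fractional map with $\varphi(0)=0$ and $\varphi'(0)=\lambda$ has a linear fractional Koenigs function. Since the Koenigs function is unique up to a constant factor, $\varphi$ is not linear fractional.
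\end{proof}

\begin{Example}
For $0<\lambda<1$, the maps
\[
\frac{4\lambda z}{\big(1-z+\sqrt{(1-z)^2+4\lambda z}\big)^2}\qquad\text{and}\qquad\frac{2\lambda z}{1+z^2+\sqrt{(1+z^2)^2-4\lambda^2z^2}}
\]
send $\D$ conformally onto the disk with one radial slit, and with two opposite radial slits of equal length. They correspond to $z/(1-z)^2$ and $z/(1+z^2)$, so both induce subnormal composition operators.
\end{Example}

The boundary regularity of $\sigma$ is used in an essential way in Lemmas~\ref{lem:types} and~\ref{lem:rigid}, and we have not been able to remove it.

\begin{Question}
Let $\varphi$ be a univalent self-map of $\D$ with $\varphi(0)=0$ and $0<\varphi'(0)<1$, and assume that $C_\varphi$ is subnormal. Must the Koenigs function of $\varphi$ be equivalent to one of the functions in Theorem~\ref{thm:sub}?
\end{Question}

\end{document}
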